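\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[cmtip,all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Cpx}{\mathrm{Cpx}}
\newcommand{\caP}{{\mathcal P}}
\newcommand{\caD}{{\mathcal D}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\tA}{\tilde{A}}

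\title{Singularities and the comparison map for Grothendieck-Witt spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study Spitzweck's map from the classical Grothendieck-Witt space of a noetherian ring to that of its
$\infty$-category of perfect complexes without inverting $2$. We show that one complete intersection singularity of residue
characteristic $2$, or one $F$-pure singularity of characteristic $2$, makes its cokernel infinitely generated in every degree.
So for a ring which is locally a complete intersection any single degree, for example degree zero, detects regularity at $2$.
We also find a finite ring for which the map is not injective on $\pi_0$.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we examine, one homotopy group at a time, the comparison map
\begin{equation}
\label{comp}
\GW(\Cpx^b(\caP_R),N,L) \to \GW(\Perf(R),N,L)
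\end{equation}
of \cite{spitzweck}. Here $R$ is a commutative ring, $L$ an invertible $R$-module and $N \in \Z$.
The source is built from strictly symmetric $L[N]$-valued forms on chain complexes \cite{schlichting.mv},
the target from forms which are symmetric up to coherent homotopy.

By \cite[Theorem 4.2]{spitzweck} the map is an equivalence if $2$ is a unit. For $N=0$ it is bijective in degrees $\ge d-1$
if $R$ is coherent of global dimension $d$ \cite[Theorem 6]{cdh3}. Schlichting \cite{schlichting.sym} removed the dependence on $d$
for regular rings which contain a field or are smooth over a Dedekind domain. In the other direction Read \cite{read}
showed for $R=\Z/4$ that the corresponding map of $\rL$-groups fails to be bijective in one of the degrees $0,\ldots,5$ and in large degrees.

Our main result is Theorem \ref{main} i). Suppose that $R$ is noetherian and that for some prime $\fp \ni 2$ the ring $R_\fp$
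is a singular complete intersection, or a singular quotient of an $F$-pure local $\F_2$-algebra by a regular sequence.
Then for all $N$, $L$ and \emph{every} $n \ge 0$ the cokernel of (\ref{comp}) on $\pi_n$ is not finitely generated.
No excellence or $F$-finiteness is needed. Part ii) of the Theorem extends Schlichting's result to all noetherian rings which are
regular at the primes containing $2$. In particular, if $R$ is locally a complete intersection and $N=0$, then (\ref{comp}) is an equivalence
as soon as it is surjective on $\pi_0$, and this happens exactly when $R$ is regular at these primes.
We do not know whether part i) holds for arbitrary singularities.
In section \ref{zeroth} we show that (\ref{comp}) can also have a kernel on $\pi_0$.

The classes in the cokernel are hyperbolic forms with modified higher homotopies. We detect them by Ranicki's algebraic Wu classes \cite{ranicki},
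following an idea of Carlsson \cite{carlsson} and Weiss \cite{weiss}. Splittings of Frobenius modules were used for fields, $\Z$ and $\Z/4$
in \cite{dmp} and \cite{read}. The new ingredient here is a splitting of $R^{tC_2}$ which is itself the Wu class of a form.

\section{Recollections and preliminaries}

Rings are commutative, gradings are homological and tensor products of modules are derived. We write $\caD(R)$ for the derived
$\infty$-category and $\map_R$ for its mapping spectra. If $M$ is an $R/2$-module then $F_*M$ is $M$ with $a \in R$ acting as $a^2$.
Over a noetherian local ring $\Gamma$ denotes derived torsion at the maximal ideal.
A noetherian ring is \emph{regular at $2$} if its localizations at the primes containing $2$ are regular.

For $X,P \in \caD(R)$ put $$Q(X;P)=\map_R(X \otimes_R X,P)^{hC_2},$$ where $C_2$ switches the factors and acts trivially on $P$.
A point of $\Omega^\infty Q(X;P)$ is called a \emph{form} on $X$ with values in $P$.

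The Tate diagonal $X \to (X \otimes_{\mathbb S} X)^{tC_2}$ is a lax symmetric monoidal transformation \cite[\S III.1, \S III.3]{ns}.
It yields the Tate-valued Frobenius $R \to R^{tC_2}$, and we let $\Lambda(P)$ be $P^{tC_2}$ viewed as an $R$-module along this map.
For discrete $P$ we have $\pi_i \Lambda(P)=F_* \hat{H}^{-i}(C_2;P)$. The \emph{Wu class} of a form $q$ is the $R$-linear composition
$$v(q) \colon X \to (X \otimes_R X)^{tC_2} \xrightarrow{q^{tC_2}} \Lambda(P).$$
The resulting map $v \colon Q(X;P) \to \map_R(X,\Lambda(P))$ is natural in $X$ and $P$ and compatible with change of rings.
By lax monoidality the Wu class of a tensor product of forms is the product of the Wu classes.

For $m \in \Z$ let $Q^{\ge m}(X;P)$ be the fiber of $Q(X;P) \to \map_R(X,\tau_{<m}\Lambda(P))$.
If $P$ is a shifted invertible module then $Q(-;P)$ and $Q^{\ge m}(-;P)$ are Poincar\'e structures on $\Perf(R)$ with duality $DX=X^\vee \otimes_R P$.
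Their linear parts are represented by $\Lambda(P)$ and $\tau_{\ge m}\Lambda(P)$, see \cite[\S 3.2]{cdh1}. Note that
$\Omega^n Q^{\ge m}(-;L[N]) \simeq Q^{\ge m-n}(-;L[N-n])$.

We use the following facts from \cite[\S\S 4.4, 4.5]{cdh2} about a Poincar\'e structure $Q$ on $\Perf(R)$.
There is a genuine $C_2$-spectrum $\KR(Q)$ with underlying spectrum $K(R)$, fixed points $\GW(Q)$ and geometric fixed points $\rL(Q)$,
and hence a fiber sequence
\begin{equation}
\label{fund}
K(R)_{hC_2} \to \GW(Q) \to \rL(Q).
\end{equation}
The group $\rL_n(Q) \cong \rL_0(\Omega^n Q)$ is the cobordism group of Poincar\'e objects for $\Omega^n Q$.
There is a natural equivalence $\KR(\Omega^n Q) \simeq S^{n\sigma-n} \otimes \KR(Q)$, where $\sigma$ is the sign representation.
So for $n \ge 0$ restriction along $S^0 \to S^{n \sigma}$ gives a natural map
$$\rho \colon \GW_n(Q) \cong [S^{n\sigma},\KR(\Omega^n Q)]^{C_2} \to \GW_0(\Omega^n Q) \to \rL_0(\Omega^n Q).$$

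\begin{proposition}
\label{ident}
Let $m=\lceil N/2 \rceil$. The map (\ref{comp}) is obtained by applying $\Omega^\infty \GW$ to
$Q^{\ge m}(-;L[N]) \to Q(-;L[N])$.
\end{proposition}

\begin{proof}
The target is identified in \cite[Appendix B]{cdh2}. For $X \in \Cpx^b(\caP_R)$ let $X^\bullet$ be the tensor product of $X$ with the
normalized chains on $\Delta^\bullet$. Let $C^a$ and $Z^a$ be the simplicial $C_2$-modules of $a$-cochains and $a$-cocycles of
$\Hom_R(X^\bullet \otimes X^\bullet,L)$. By \cite[Theorem 1]{ms} the localization functor identifies the source of (\ref{comp}) with
$\Omega^\infty \GW(Q_N)$, where $Q_N$ is a Poincar\'e structure with the given duality and $\Omega^\infty Q_N(X) \simeq (Z^N)^{C_2}$.
Since (\ref{comp}) is induced by the same functor it corresponds to the canonical map $Q_N \to Q(-;L[N])$ from fixed points to
homotopy fixed points. For $N=0$ we have $Q_N \simeq Q^{\ge 0}$ by \cite{ms} and \cite[Proposition 4.2.22]{cdh1}, and likewise for skew-symmetric forms.
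Shifting complexes by $N/2$ settles all even $N$.

Let $N$ be odd and $X=R[-j]$ with $j$ large. Each $X^i$ is a sum of $X$ and of contractible complexes with two adjacent terms $R$.
So $C^*_i$ is equivariantly a sum of a module in degree $-2j$, of complexes induced from acyclic ones, and of acyclic complexes
concentrated in degrees $2p,2p+1,2p+2$. By left exactness of invariants the sequence
$0 \to Z^{N-1} \to C^{N-1} \to Z^N \to 0$ is therefore exact before and after taking invariants.
For each $p$ the simplicial group of normalized $p$-cochains on $\Delta^\bullet$ is simplicially contractible, so $C^{N-1}$ is equivariantly contractible.
Thus $(Z^N)^{C_2}$ is the suspension of $(Z^{N-1})^{C_2}$, compatibly with the maps to homotopy fixed points.
By the even case it is the $(m+j)$-connective cover of $Q(X;L[N])$. Hence the module $\colim_j \Omega^j Q_N(R[-j])$,
which represents the linear part of $Q_N$, is $\tau_{\ge m}\Lambda(L[N])$.
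\end{proof}

\begin{lemma}
\label{flat}
Let $R$ be regular at $2$. If $2=0$ in $R$ then all $\pi_i \Lambda(L)$ are flat. If $2$ is a non-zero-divisor then
$\pi_i \Lambda(L)$ vanishes for odd $i$ and has flat dimension at most $1$ for even $i$.
\end{lemma}

\begin{proof}
The only module to consider is $F_*(L/2)$. Flat dimension can be tested on the residue fields $\kappa(\fp)$ \cite[Proposition 5.3.F]{af},
and only primes $\fp \ni 2$ contribute. Let $x_1,\ldots,x_d$ be a regular system of parameters of $R_\fp$.
Then $\Tor_*^R(\kappa(\fp),F_*(L/2))$ is the Koszul homology of $R_\fp/2$ on $x_1^2,\ldots,x_d^2$. As this sequence is regular on $R_\fp$
the homology lies in degree $0$ in the first case and in degrees $0$ and $1$ in the second.
\end{proof}

\section{The Wu number}

Let $P$ be a shifted invertible $R$-module. For a Poincar\'e object $(X,q)$ for $Q(-;P)$ the equivalence $DX \to X$ determined by $q$ is adjoint
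to a map $\gamma_q \colon P \to X \otimes_R X$.

\begin{definition}
The Wu number of $(X,q)$ is
$$\nu(X,q)=(v(q) \otimes v(q)) \circ \gamma_q \in [P,\Lambda(P) \otimes_R \Lambda(P)].$$
For Poincar\'e objects for $Q^{\ge m}(-;P)$ we define it in the same way with $\tau_{\ge m}\Lambda(P)$ in place of $\Lambda(P)$.
\end{definition}

\begin{lemma}
In both cases $\nu$ defines a homomorphism on $\rL_0$.
\end{lemma}

\begin{proof}
Clearly $\nu$ is additive. Let $Y \to X$ be a Lagrangian with cofiber $p \colon X \to DY$.
The Wu class vanishes on $Y$, so it factors through $p$. The map $(p \otimes p) \circ \gamma_q$ is adjoint to the composition
$Y \to X \to DY$, which is zero.
\end{proof}

We call a form on $X$ \emph{$j$-trivial} if it extends equivariantly along $X \otimes_R X \to S^{j\sigma} \otimes X \otimes_R X$,
in other words if it lies in the image of the suspension map $Q(X[j];P[j]) \to Q(X;P)$. The suspension map commutes with $v$, because $v$
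is a natural transformation to an exact functor. So a form on $X[j]$ with values in $P[j]$ gives a $j$-trivial form on $X$ with values in $P$
which has the same Wu class up to shift.

\begin{proposition}
\label{hyp}
Let $n \ge 0$, $P=L[N-n]$ and $X \in \Perf(R)$. Let $q$ and $q'$ be $(n+1)$-trivial forms on $X$ and $DX$ with values in $P$, and let $\zeta$ be the composition
$$P \xrightarrow{\mathrm{coev}} X \otimes_R DX \xrightarrow{v(q) \otimes v(q')} \Lambda(P) \otimes_R \Lambda(P).$$
Then there is $x \in \GW_n(Q(-;L[N]))$ such that $\nu(\rho(x))$ is the sum of $\zeta$ and its transpose.
\end{proposition}

\begin{proof}
Let $h$ be the hyperbolic form on $X'=X \oplus DX$ and put $h'=h+(q \perp q')$. The forms $h$ and $h'$ have homotopic underlying bilinear forms,
so $h'$ is Poincar\'e and $\gamma_{h'}=\gamma_h$. Since $h$ is a transfer we have $v(h)=0$. Hence $\nu(X',h)=0$, and $\nu(X',h')$ is the sum of $\zeta$
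and its transpose (signs play no role, as the group containing $\zeta$ is killed by $2$).

It remains to see that $[X',h']-[X',h] \colon S^0 \to \KR(Q(-;P))$ extends to $S^{n\sigma}$, that is, vanishes on the unit sphere $S(n\sigma)_+$.
The action on this sphere is free, so only the image of the class in $\pi_0 K(R)^{hC_2}$ matters.
Let $E$ be the $C_2$-space of nondegenerate bilinear forms on $X'$. The images of the two summands are obtained from $h',h \in E^{hC_2}$
by the equivariant maps $E \to \Perf(R)^\sim \to \Omega^\infty K(R)$, compare \cite[\S 5]{spitzweck}.
By assumption $h'$ and $h$ restrict to homotopic equivariant maps $S(n\sigma) \to E$.
\end{proof}

\section{Frobenius forms}

In this section either $\Bbbk=\Z$ and $\ell=2$, or $\Bbbk=\F_2$ and $\ell=1$.
Let $t \in H^\ell(C_2;\Bbbk)$ and $t_2 \in H^2(C_2;\Bbbk)$ be the generators. Over a $\Bbbk$-algebra $S$ forms can be multiplied by $t$,
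we have $v(tq)=t\,v(q)$, and $t$ acts invertibly on $\Lambda(S)$.

\begin{definition}
Let $G \in \caD(S)$ be bounded and $q$ a form on $G$ with values in $S[c_0]$, where $c_0 \in \ell\Z$. For $c \in \ell\Z$ let
$v_c \colon G[-c] \to \Lambda(S)$ be the map given by $t^{(c-c_0)/\ell}v(q)$. We call $q$ a Frobenius form if
$$(v_c)_c \colon \bigoplus_{c \in \ell\Z} G[-c] \to \Lambda(S)$$
is an equivalence.
\end{definition}

Note that for $c \ge c_0$ the map $v_c[c]$ is the Wu class of the $S[c]$-valued form $q_c=t^{(c-c_0)/\ell}q$.

Let $A$ be a flat $\Bbbk$-algebra and $M=F_*(A/2)$. We assume that $A/2$ is Frobenius split, so that there is an $A$-linear map
$\varphi \colon M \to A/2$ with $\varphi(1)=1$. Let $f_1,\ldots,f_r$ be a regular sequence in $A$ and put
$$S=A/(f_1,\ldots,f_r), \qquad \tA=A[z_1,\ldots,z_r]/(z_1^2-f_1,\ldots,z_r^2-f_r).$$
We make $M$ an $\tA$-algebra by $z_i \mapsto f_i$, and $S$ an $\tA$-algebra by $z_i \mapsto 0$.
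The Koszul complex of $\tA$ on the $z_i$ is equivalent to that of $A$ on the $f_i$, hence to $S$. So
$$G=M \otimes_{\tA} S \in \caD(S)$$ is bounded. For $\Bbbk=\F_2$ it is $F_*S$.

\begin{proposition}
\label{exist}
The $S$-module $G$ carries a Frobenius form.
\end{proposition}

\begin{proof}
For $0 \le j \le r$ put $S_j=A/(f_1,\ldots,f_j)$, $\tA_j=\tA \otimes_A S_j$ and $G_j=M \otimes_{\Z[z_1,\ldots,z_j]} \Z$.
Let $\tau \colon \tA_j \to S_j$ be the coefficient of $z_1 \cdots z_r$. We construct forms $b_j$ on the $\tA_j$-modules $G_j$ with values in
$\tA_j[2j+2]$ such that $\tau b_j$ is a Frobenius form over $S_j$. The case $j=r$ is the assertion.

As $2t_2=0$ the equivariant map $t_2 \colon \Bbbk \to \Bbbk[2]$ factors through $\F_2$. Tensoring with $A$ gives an equivariant map $A/2 \to A[2]$. Consider
$$M \otimes_{\tA} M \xrightarrow{\mathrm{mult}} M \xrightarrow{\varphi} A/2 \to A[2].$$
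Since $\tau$ is a basis of the $\tA$-module $\Hom_A(\tA,A)$ this composition equals $\tau b_0$ for a form $b_0$ over $\tA$.
On $\pi_0$ its Wu class sends $x \in M$ to $\varphi(x^2)t_2=xt_2$. Because $\pi_* \Lambda(A)=(A/2)[t^{\pm 1}]$ it is a Frobenius form.

For the inductive step let $B=\Z[z]/z^2$.

\vskip.2cm

{\it Claim:} The $B$-module $\Z=B/z$ has a form $\mu$ with values in $B[2]$ which restricts to $t_2$ along $B \to \Z$.

\vskip.2cm

Granting this we have a map of cofiber sequences of $\Z[z]$-modules
$$\xymatrix{\Z[z] \ar[r]^z \ar[d]^{t_2} & \Z[z] \ar[r] \ar[d]^{t_2} & \Z \ar[d]^{v(\mu)} \\
\Lambda(\Z[z])[2] \ar[r]^{\Lambda(z^2)} & \Lambda(\Z[z])[2] \ar[r] & \Lambda(B)[2].}$$
Indeed the left square commutes, and since $\hat{H}^1(C_2;B)=0$ a map $\Z \to \Lambda(B)[2]$ is determined by its restriction to $\Z[z]$.

Let $z$ act as $z_j$. Then $\tA_j=\tA_{j-1} \otimes_{\Z[z]} B$ and $G_j=G_{j-1} \otimes_{\Z[z]} \Z$, and we set $b_j=b_{j-1} \otimes \mu$.
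Tensor the diagram over $\Z[z]$ with $v(b_{j-1})$, then apply the lax monoidal structure of $\Lambda$ and finally $\tau$.
By multiplicativity of Wu classes we get a map of cofiber sequences
$$\xymatrix{G_{j-1} \ar[r]^{z_j} \ar[d]^{t_2 v(\tau b_{j-1})} & G_{j-1} \ar[r] \ar[d]^{t_2 v(\tau b_{j-1})} & G_j \ar[d]^{v(\tau b_j)} \\
\Lambda(S_{j-1})[2j+2] \ar[r]^{\Lambda(f_j)} & \Lambda(S_{j-1})[2j+2] \ar[r] & \Lambda(S_j)[2j+2].}$$
The lower row commutes with $t$. After summing over all powers of $t$ the first two vertical maps become equivalences, hence so does the third.

{\it Proof of the Claim:} Resolve $\Z$ by the free $B$-complex $X$ with generators $e_i$ in degrees $i \ge 0$ and $de_i=ze_{i-1}$.
Let $(C,\delta)$ be the cochain complex $\Hom_B(X \otimes X,B)$, with involution $w$. Its homotopy fixed points are computed by the total complex of
$$C \xrightarrow{1-w} C \xrightarrow{1+w} C \xrightarrow{1-w} \cdots,$$
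with columns numbered from $0$. Put $\mu_2=(e_0 \otimes e_0)^*$ in column $2$ and $\mu_1=z(e_1 \otimes e_0)^*$ in column $1$.
Then $(1-w)\mu_2=0$, $\delta\mu_2=(1+w)\mu_1$ and $\delta \mu_1=0$. So for one choice of sign $\mu=\mu_2 \pm \mu_1$ is a cocycle, and it restricts to $t_2$.
\end{proof}

Next we show that singularities are visible in $G \otimes_S G$. The filtration in the following proof is modelled on the proofs of
rigidity of Frobenius in \cite{am} and \cite{dutta}.

\begin{lemma}
\label{torci}
Let $\Bbbk=\Z$ and $A=C[[x_1,\ldots,x_d]]$, where $C$ is a Cohen ring with residue field $\kappa$ of characteristic $2$.
If $S$ is singular then $\pi_k \Gamma(G \otimes_S G) \neq 0$ for all large $k$.
\end{lemma}

\begin{proof}
Put $E=\Gamma(G \otimes_S G)$ and suppose first that $E$ is bounded above. The Koszul complex of the $\tA$-algebra $M$ on its elements $x_1,\ldots,x_d$ is $F_*\kappa$,
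so $\kappa$ lies in the thick subcategory of $\caD(\tA)$ generated by $M$. Replacing $M$ by $\kappa$ in one factor after the other we find that
$$(\kappa \otimes_{\tA} S) \otimes_S (\kappa \otimes_{\tA} S) \simeq \kappa \otimes_{\tA} \kappa \otimes_{\tA} S$$
is bounded above. As the $z_i$ vanish in $\kappa$ this has $\kappa \otimes_{\tA} \kappa$ as a retract, so the local ring $\tA$ is regular.
But the dimension and the embedding dimension of $\tA$ both exceed those of $S$ by $r$. So $S$ is regular, a contradiction.

The ring $\tA \otimes_A S=S[z_1,\ldots,z_r]/(z_1^2,\ldots,z_r^2)$ has a finite filtration by ideals with all quotients isomorphic to $S$.
Hence $M \otimes_A S$ has a finite filtration with graded pieces $G$, and $E'=\Gamma(M \otimes_A G)$ has one with graded pieces $E$.
If $\pi_{k+1}E=0$ then the first step $E \to E'$ of this filtration is injective on $\pi_k$. Since $A$ is regular $E'$ is bounded above.
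So for large $k$ we see that $\pi_k E \neq 0$ implies $\pi_{k+1}E \neq 0$.
\end{proof}

\begin{lemma}
\label{tortwo}
Let $S$ be any singular complete noetherian local $\F_2$-algebra. Then $\Gamma(F_*S \otimes_S F_*S)$ is not bounded above.
\end{lemma}

\begin{proof}
Write $S=A/I$ with $A=\kappa[[x_1,\ldots,x_d]]$ and $0 \neq I \subset \fn^2$, where $\fn$ is the maximal ideal.
Choose $f=\sum a_i x_i \in I \setminus \fn I$ with $a_i \in \fn$, and let $\tA=A[z]/(z^2-f)$ map to $F_*A$ by $z \mapsto f$ and to $S$ by $z \mapsto 0$.
Let $K_A$ and $K_S$ be the Koszul complexes of $A$ and $S$ on the $x_i$. The maps $F_*K_A \to F_*K_S \to F_*\kappa$ are $\tA$-linear,
the second is $S$-linear, and their composition is a quasi isomorphism. Therefore the natural map
$\kappa \otimes_{\tA} \kappa \to \kappa \otimes_S \kappa$ factors through $F_*K_S \otimes_S F_*K_S$.
The latter object is torsion and lies in the thick subcategory generated by $F_*S \otimes_S F_*S$.
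So it suffices to show that $\Tor^{\tA}_{2j}(\kappa,\kappa) \to \Tor^S_{2j}(\kappa,\kappa)$ is nonzero for all $j$.

The Tate resolution of $\kappa$ over the hypersurface $\tA$ is the divided power algebra $\tA\langle e_0,\ldots,e_d,T \rangle$ with
$de_0=z$, $de_i=x_i$ and $dT=\sum a_i e_i-ze_0$. The cycle $\sum a_i e_i$ is part of a basis of $H_1(K_S) \cong I/\fn I$, so it is the boundary of
a variable $T$ in an acyclic closure of $\kappa$ over $S$. The first resolution maps to the second by $e_0 \mapsto 0$, $e_i \mapsto e_i$, $T \mapsto T$.
Both are minimal \cite[Theorem 6.3.5]{avramov.ifr}, so the divided powers $T^{(j)}$ give the required classes.
\end{proof}

\section{The comparison}

We call a noetherian local ring of residue characteristic $2$ \emph{admissible} if it is a complete intersection, or the quotient of an $F$-pure
noetherian local $\F_2$-algebra by a possibly empty regular sequence. Here $F$-pure means that the Frobenius is a pure ring map.
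For example the local rings of Stanley-Reisner rings and of normal toric varieties in characteristic $2$ are $F$-pure.

\begin{theorem}
\label{main}
Let $R$ be a noetherian ring, $L$ an invertible $R$-module and $N \in \Z$.

i) Suppose that $R_\fp$ is singular and admissible for some prime $\fp \ni 2$. Then for every $n \ge 0$ the cokernel of the map
induced by (\ref{comp}) on $\pi_n$ is not finitely generated.

ii) Suppose that $R$ is regular at $2$. Then (\ref{comp}) is injective on $\pi_0$ and bijective on $\pi_n$ for $n \ge 1$.
It is an equivalence except possibly if $N \equiv 3 \bmod 4$ and some local ring of $R$ has mixed characteristic $(0,2)$.
\end{theorem}

\begin{proof}
We use Proposition \ref{ident}. Part i) is Lemma \ref{singular} below. Part ii) follows from Lemma \ref{regular}, the fiber sequence (\ref{fund}) and the five lemma.
\end{proof}

\begin{corollary}
Let $R$ be noetherian with $R_\fp$ admissible for all $\fp \ni 2$, and let $N \not\equiv 3 \bmod 4$. The following are equivalent:

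i) $R$ is regular at $2$.

ii) The map (\ref{comp}) is an equivalence.

iii) The map (\ref{comp}) is surjective on $\pi_0$.

iv) For some $n \ge 0$ the map (\ref{comp}) has finitely generated cokernel on $\pi_n$.
\end{corollary}

\begin{remark}
The exception in Theorem \ref{main} ii) occurs. For $R=L=\Z$ and $N=3$ the map on $\rL_0$ is the map
$0=\rL^{\mathrm{gs}}_{-3}(\Z) \to \rL^{\mathrm{s}}_{-3}(\Z)=\Z/2$ in the notation of \cite{cdh3}.
\end{remark}

For the rest of this section we fix $n \ge 0$ and put $m=\lceil N/2 \rceil$, $N'=N-n$ and $P=L[N']$.

\begin{lemma}
\label{singular}
Under the assumption of Theorem \ref{main} i) the cokernel of
$$\GW_n(Q^{\ge m}(-;L[N])) \to \GW_n(Q(-;L[N]))$$ is not finitely generated.
\end{lemma}

\begin{proof}
Choose $\fq \subset \fp$ minimal among the primes which contain $2$ and at which $R$ is singular. Put $S=R_\fq$ and fix a basis of $L_\fq$.
The ring $S$ is again admissible (for complete intersections see \cite{avramov.ci}). For $b \le m-n$ let $H_b=\tau_{<b}\Lambda(S[N'])$ and let
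$$\nu_b \colon \GW_n(Q(-;L[N])) \to \pi_{N'}(H_b \otimes_S H_b)$$
be $\nu \circ \rho$ followed by localization and truncation. It vanishes on the image of $\GW_n(Q^{\ge m}(-;L[N]))$.
Since perfect complexes are bounded below, any given element is killed by $\nu_b$ for all sufficiently negative $b$.
If the cokernel were finitely generated we would thus have $\nu_b=0$ for $b \ll 0$. We will show that $\nu_b \neq 0$ whenever $2b \le N'$.

Let $\hat{S}$ be the completion of $S$.

\vskip.2cm

{\it Claim 1:} If $2b \le N'$ then $\pi_{N'}\Gamma(H_b \otimes_S H_b) \to \pi_{N'}(H_b \otimes_S H_b)$ is injective.

\vskip.1cm

{\it Claim 2:} For one of the two choices of $\Bbbk$ there is $G \in \caD(\hat{S})$ with a Frobenius form such that
$\pi_k\Gamma(G \otimes_{\hat{S}} G) \neq 0$ for arbitrarily large $k$ with $k+N' \in \ell\Z$.

\vskip.2cm

Take such a $k$ and write $k+N'=c+c'$ with $c \neq c'$ in $\ell\Z$. For $k$ large we can arrange that $c$ and $c'$ are greater than $c_0$ and $N$,
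and that $G[N'-c]$ and $G[N'-c']$ lie in degrees less than $b$. Let $y \neq 0$ be an element of $\pi_k(\Gamma G \otimes_{\hat{S}} G)$.
The module $\Gamma G$ is a filtered colimit of perfect complexes with finite length homology. So there is such a complex $X_1$ with
a map to $G$, and a map $X_1^\vee[k] \to G$, which together represent $y$. With $X=X_1[N'-c]$ we have $DX=X_1^\vee[k+N'-c']$, and these maps become
$$X \to G[N'-c], \qquad DX \to G[N'-c'].$$
The forms $q_c$ and $q_{c'}$ yield $\hat{S}[N']$-valued forms on the two targets. They are $(n+1)$-trivial since $c-N'$ and $c'-N'$ exceed $n$.
Let $q$ and $q'$ be their pullbacks to $X$ and $DX$.

Since $X$ is torsion the element $\zeta$ of Proposition \ref{hyp} lifts canonically to
$$\pi_{N'}\Gamma\bigl(\Lambda(\hat{S}[N']) \otimes_{\hat{S}} \Lambda(\hat{S}[N'])\bigr) \cong \bigoplus_{i,j \in \ell\Z} \pi_{i+j-N'}\Gamma(G \otimes_{\hat{S}} G).$$
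By construction the lift is $y$, placed in the summand $(c,c')$, while its transpose lies in the different summand $(c',c)$.
Both summands are unaffected when we apply $\tau_{<b}$ to the two tensor factors. So the sum of the two lifts stays nonzero after truncation.

Base change from $S$ to $\hat{S}$ is an equivalence on perfect complexes with finite length homology \cite[Theorem 2.6.3]{tt},
and it does not change $X^\vee \otimes X^\vee$ or $X \otimes X$. Thus $X$, $q$ and $q'$ are defined over $S$.
By naturality and Claim 1 the sum of $\zeta$ and its transpose is nonzero in $\pi_{N'}(H_b \otimes_S H_b)$.

Clearing denominators in the differentials we lift $X$ to a bounded complex of finite free $R$-modules. Homotopy fixed points of bounded complexes
commute with localization. So for some $s \in R \setminus \fq$ the forms $s^2q$ and $s^2q'$ lift to $(n+1)$-trivial $P$-valued forms over $R$.
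They are the pullbacks of $q$ and $q'$ along multiplication by $s$, so passing to them multiplies $\zeta$ by the unit $s^2$ of $S$.
Proposition \ref{hyp} now gives an element on which $\nu_b$ does not vanish.

{\it Proof of Claim 1:} At a non-maximal prime of $S$ either $2$ is a unit and $H_b$ vanishes, or $S$ is regular.
So by Lemma \ref{flat} the restriction of $H_b \otimes_S H_b$ to the punctured spectrum lies in degrees at most $2b$.
The same holds for its derived global sections, which form the cofiber of $\Gamma(H_b \otimes_S H_b) \to H_b \otimes_S H_b$.

{\it Proof of Claim 2:} We use that a pure ring map out of a complete noetherian local ring splits as a map of modules \cite[Lemma 1.2]{fedder}.
If $S$ is a complete intersection then $\hat{S}$ is the quotient by a regular sequence of a power series ring $A$ over a Cohen ring.
The ring $A/2$ is regular, hence $F$-pure, hence Frobenius split. Apply Proposition \ref{exist} with $\Bbbk=\Z$ and Lemma \ref{torci}.
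In the other case $\hat{S}$ is the quotient by a regular sequence of a Frobenius split $\F_2$-algebra, because $F$-purity passes to the completion \cite[Corollary 6.13]{hr}.
Apply Proposition \ref{exist} with $\Bbbk=\F_2$ and Lemma \ref{tortwo}.
\end{proof}

For regular rings we kill the Wu class by algebraic surgery \cite{ranicki}, \cite[\S 2.4]{cdh2}.

\begin{lemma}
\label{surgery}
Let $Q$ be a Poincar\'e structure on a stable $\infty$-category and $Q' \to Q \xrightarrow{\lambda} E$ a fiber sequence with $E$ exact.
Let $(X,q)$ be a Poincar\'e object such that $\lambda(q)$ is pulled back along a map $p \colon X \to V$, and assume $\pi_0 Q(DV)=0$ and $\pi_1 E(DV)=0$.
Then surgery along $DV \to DX \simeq X$ is possible, and the resulting form lifts to $Q'$.
\end{lemma}

\begin{proof}
The form $q$ vanishes on $DV$. Surgery gives a cobordant Poincar\'e object $(X',q')$, where $X'$ is the cofiber of $DV \to \fib(p)$
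and $q$ and $q'$ agree on $\fib(p)$. So $\lambda(q')$ vanishes on $\fib(p)$ and comes from $\pi_0 E(DV[1])=\pi_1 E(DV)=0$.
\end{proof}

\begin{lemma}
\label{regular}
Let $R$ be regular at $2$. Let $\epsilon=1$ in the exceptional case of Theorem \ref{main} ii) and $\epsilon=0$ otherwise.
Put $Q=Q(-;P)$ and $Q'=Q^{\ge m-n}(-;P)$. Then $\rL_0(Q') \to \rL_0(Q)$ is injective, and it is surjective if $n \ge \epsilon$.
\end{lemma}

\begin{proof}
The annihilator of $2$ is locally zero or the unit ideal, so it is generated by an idempotent.
We may therefore assume that $2$ is zero or a non-zero-divisor. The cofiber of $Q' \to Q$ is $E=\map_R(-,H)$ with $H=\tau_{<m-n}\Lambda(P)$.
It vanishes if $2$ is a unit, so we exclude this case.

\vskip.2cm

{\it Claim:} Every map from a perfect complex to $H$ factors through a perfect complex $V$ such that $\pi_i Q(DV)=0$ for $i \ge \epsilon-n$
and $\pi_i E(DV)=0$ for $i \ge 1$.

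\vskip.2cm

Surjectivity follows from the Claim and Lemma \ref{surgery}. For injectivity consider on the category of arrows $Y \to X$ of $\Perf(R)$ the fiber sequence
$$\fib(Q'(X) \to Q'(Y)) \to \fib(Q'(X) \to Q(Y)) \to \map_R(Y,H[-1]).$$
The first term is the metabolic Poincar\'e structure of $Q'$ \cite[\S 2.3]{cdh1}. The middle term has the same duality, and its Poincar\'e objects are the
Poincar\'e objects $X$ for $Q'$ together with a Lagrangian $Y$ for $Q$. Given one, factor $Y \to H[-1]$ through $V[-1]$ with $V$ as in the Claim.
The dual of the arrow $V[-1] \to 0$ is $DV \to 0$, and $\pi_1 Q(DV)$ and $\pi_2 E(DV)$ vanish. So Lemma \ref{surgery} applies.
The surgery changes neither $X$ nor its form, because the target of $DV \to 0$ is zero. Thus $X$ has a Lagrangian for $Q'$.

{\it Proof of the Claim:} A map from a perfect complex factors through a bounded truncation $H'=\tau_{\ge -j}H$.
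If $H'$ has Tor-amplitude at most $d$ it is represented by a complex which is flat in degree $d$, free below and zero above.
By Lazard's theorem it is then a filtered colimit of perfect complexes $V$ of Tor-amplitude at most $d$.
Note that $Q(DV)=(V \otimes V \otimes P^{-1})^{hC_2}$ and that $2m-N \in \{0,1\}$.

If $2=0$ or $N \equiv 0,1 \bmod 4$ we can take $d=m-n-1$ by Lemma \ref{flat}. Then $Q(DV)$ lies in degrees at most $2d-N' \le -n-1$.

Otherwise we take $d=m-n$. As $H'[1/2]=0$ we have $H' \simeq \colim_i H' \otimes (R/2^i)[-1]$, so we may assume $V[1/2]=0$.
Then $\pi_{2d}(V \otimes V)$ is a $2$-power torsion submodule of a projective module, hence zero.
So $Q(DV)$ lies in degrees at most $2d-1-N'=\epsilon-n-1$.

In both cases $DV$ is $(N-m)$-connective and $H$ lies in degrees less than $m-n$. Hence $E(DV)$ lies in degrees at most $2m-N-n-1 \le 0$.
\end{proof}

\section{A kernel in the zeroth Grothendieck-Witt group}
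\label{zeroth}

In this section $N=0$ and $L=R$, where
$$R=\F_2[a_1,a_2,a_3,b_1,b_2,b_3]/(a_i^2,\, b_i^2,\, a_1b_1+a_2b_2+a_3b_3).$$
This finite local ring is known from Koblitz's example of an ideal without divided powers \cite[\S 3]{bo}.
Put $x_i=a_ib_i$, $g=x_1x_2+x_1x_3+x_2x_3$ and $g'=a_1a_2a_3$.

\begin{theorem}
The symmetric forms $\beta=\left(\begin{smallmatrix} g & 1 \\ 1 & g' \end{smallmatrix}\right)$ and
$h=\left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$ on $R^2$ have different classes in $\pi_0$ of the source of (\ref{comp})
and the same class in $\pi_0$ of the target.
\end{theorem}

\begin{proof}
The maximal ideal acts trivially on $F_*R$. So the Wu number for $Q^{\ge 0}(-;R)$ takes values in
$\pi_0(F_*R \otimes_R F_*R)=R \otimes_{\F_2} R$, and we have $\nu(h)=0$ and $\nu(\beta)=g \otimes g'+g' \otimes g$.
Setting the $b_i$ to zero shows $g' \neq 0$. To see that $g \neq 0$ give $a_i$ and $b_i$ the weights $\pm e_i \in \Z^3$.
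Modulo the squares of the variables, the multiples of $x_1+x_2+x_3$ of degree $4$ and weight $0$ are spanned by its products with the $x_i$.
Each of these is a sum of two of the three monomials in $g$, so $g$ is not in their span. As $g$ and $g'$ have different degrees we get $\nu(\beta) \neq 0$.

For the second assertion it suffices to find a Lagrangian of $\beta$ for $Q(-;R)$. Indeed by (\ref{fund}) the class of $\beta$ is then a multiple of that of $h$,
and the ranks agree. Let $Z$ be the free complex with generators $e$ in degree $2$, $y_1,y_2,y_3$ in degree $1$ and $1$ in degree $0$, where
$de=\sum b_iy_i$ and $dy_i=a_i$. Let $Y=DZ \to R$ be the dual and $Y' \to R$ the fiber of the inclusion $R \to Z$.
The pullback of $\beta$ along $Y \oplus Y' \to R^2$ has three components, and we give a nullhomotopy of each.

The mixed component is the composition $Y' \to R \to Z=DY$, which is canonically zero.
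Since $a_ig'=0$ the form $\langle g' \rangle$ on $R$ extends to a strictly symmetric form on $Z$, and this gives a nullhomotopy on $Y'$.
The component on $Y$ is the class of $g \cdot 1 \otimes 1$ in $Q(Y;R)=(Z \otimes Z)^{hC_2}$. With $w$ the switch map the elements
$$\psi_3=e \otimes e, \quad \psi_2=de \otimes e, \quad \psi_1=\sum_{i<j} b_ib_j\, y_i \otimes y_j, \quad \psi_0=\sum_{i<j} x_ib_j\, 1 \otimes y_j$$
satisfy $(1+w)\psi_3=0$, $d\psi_s=(1+w)\psi_{s-1}$ for $s=1,2,3$, and $d\psi_0=g \cdot 1 \otimes 1$.
For $s=2$ this uses $b_i^2=0$, and for $s=1$ it uses $b_j\sum_{i<j}x_i=b_j\sum_{i>j}x_i$. So $(\psi_s)$ is a nullhomotopy on $Y$.

These nullhomotopies induce a map
$$DY' \oplus DY \simeq R^2/(Y \oplus Y') \to DY \oplus DY',$$
and we may check that it is an equivalence after reducing modulo the maximal ideal. There $\beta$ becomes hyperbolic and the form on $Z$ becomes zero,
so the nullhomotopy on $Y'$ becomes constant. The map is then triangular: the mixed nullhomotopy contributes the identities of $DY$ and $DY'$,
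and $(\psi_s)$ contributes a map $DY' \to DY$. Hence $Y \oplus Y'$ is a Lagrangian.
\end{proof}

\begin{remark}
The proof shows that $\nu(\beta)$ dies in $\pi_0(\Lambda(R) \otimes_R \Lambda(R))$. So $\tau_{\ge 0}\Lambda(R) \to \Lambda(R)$ has no retraction
and $F_*R$ carries no Frobenius form. An extension of Theorem \ref{main} i) to all singularities would therefore need a further idea.
\end{remark}

\end{document}
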